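# An optimal stochastic Schrödinger equation for homodyne measurement of strongly correlated systems at finite cavity linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne monitoring of atoms in a lossy cavity is commonly described by the stochastic Schrödinger equation of Gaussian continuous measurement, which is justified when the cavity linewidth $\kappa$ tends to infinity. We derive an atom-only equation of the same form at finite $\kappa$ and bound its error, jointly for the whole record and the conditional state. For linear atom–light coupling, the bound involves a single commutator. It holds for every coupling strength and system size, along entire trajectories, and under feedback. At fixed measurement strength it is of order $\kappa^{-3/2}$, whereas the error of the standard equation can be of order $\kappa^{-1/2}$. We obtain the same rate without linearizing the dispersive coupling. We then prove that the exponent $3/2$ is optimal: unless the measured observable is conserved, no Markovian stochastic master equation for the atoms does better. For population measurements on the Bose–Hubbard model, the bound is independent of the on-site interaction and covers the time scale of quantum Zeno jumps.

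## 1. Introduction

A continuous measurement produces a noisy record and a quantum state conditioned on that record [1–3]. State estimation, feedback and the study of monitored many-body systems all need an equation that relates the two. For atoms probed through an optical cavity, one would like this equation to involve the atoms alone.

Patra, Motzoi and Mølmer [4] considered interacting atoms with Hamiltonian $H$, coupled through an observable $M$ to a driven cavity under homodyne detection. They linearized the coupling, eliminated the cavity, and arrived at the stochastic Schrödinger equation (SSE) for a Gaussian measurement of $M$. Their derivation gives no error estimate. It therefore leaves open how broad the cavity must be for a given number of atoms, and whether a better equation of the same kind exists.

Rigorous limit theorems for such eliminations are known [5, 6], and Ref. [7] bounds the distance to the limiting model. In the present setting that distance can be of order $\kappa^{-1/2}$ (Sec. 4.2), so a faster rate requires a different model. When $[H,M]=0$, a conditional displacement of the cavity removes it exactly [8, 9]. When $[H,M]\neq0$, there are perturbative stochastic master equations [10–12], an exact infinite hierarchy [12], and recent higher-order elimination schemes [13, 14].

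The closest work is that of Jäger, Schmit, Morigi, Holland and Betzholz [15]. They displace the cavity by an atomic operator $\alpha$, discard terms of third order in $\|\alpha\|$, and obtain a Lindblad equation for the averaged state. We use their displacement. The retarded operator that defines it also appears in the conditioned Redfield equation [11, 12]. These perturbative treatments do not bound the error of the record and the conditional state. For the averaged state alone, Markovian master equations can be exponentially accurate [16].

In this work we carry out the displacement without truncation and control what it leaves behind. For linear coupling with measurement strength $\gamma$, we prove that an explicit Gaussian SSE has error at most

$$
\gamma\sqrt{\frac T2}\;\kappa^{-3/2}\Big(\|[M,[M,H]]\|+\frac2\kappa\|[H,M]\|^2\Big)
$$

over a time $T$, with no smallness assumption (Theorem 1). The rate $\kappa^{-3/2}$ persists for the full dispersive coupling (Theorem 2). In contrast to the averaged dynamics, no Markovian model improves on it (Theorem 3).

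Section 2 fixes the terminology and the measure of error. Section 3 derives the dressed atomic Hamiltonian. Section 4 obtains the SSE and proves the three theorems, and Sec. 5 applies them to the Bose–Hubbard model. The appendices contain the longer estimates.

## 2. Monitored Dynamics: Records, Instruments and Their Distance

We use the linear form of trajectory theory [3]. The integrated photocurrent $Y_t$ is a standard Wiener process under a reference measure, whose expectation is $\mathbb E$. A linear SSE is an Itô equation

$$
d\psi_t=\big(-iH_t-\tfrac12L_t^\dagger L_t\big)\psi_t\,dt+L_t\psi_t\,dY_t,\qquad\|\psi_0\|=1. \tag{1}
$$

The physical probability $\mathbb P$ of the record has density $\|\psi_T\|^2$, and $\psi_t/\|\psi_t\|$ is the conditional state. Under $\mathbb P$ one has $dY=\langle L+L^\dagger\rangle dt+dW$, with $W$ a Wiener process. The measurement is *Gaussian* when $L_t$ is Hermitian. The *standard equation*, obtained in Ref. [4], has $L=\sqrt\gamma M$ and signal $I=\sqrt\gamma\,dY/dt$.

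An *instrument* $\Lambda(Y)$ maps the initial atomic density matrix to the unnormalized conditional one at time $T$. We compare instruments by the diamond distance

$$
\mathfrak d(\Lambda,\Lambda')=\sup_\rho\tfrac12\,\mathbb E\,\big\|\big((\Lambda-\Lambda')\otimes\mathrm{id}\big)\rho\big\|_{\rm tr}, \tag{2}
$$

where $\rho$ is a state of the atoms and a reference system. It bounds the error in the probability of any event defined by the whole record and a final measurement. If $\mathbb E\|\phi\|^2=\mathbb E\|\phi'\|^2=1$, the Cauchy–Schwarz inequality gives

$$
\tfrac12\,\mathbb E\,\big\||\phi\rangle\langle\phi|-|\phi'\rangle\langle\phi'|\big\|_{\rm tr}\le\big(\mathbb E\|\phi-\phi'\|^2\big)^{1/2}. \tag{3}
$$

By a *Markovian model* we mean any map of the form

$$
\Lambda'(Y)=\mathcal D\,\Theta_T\,\mathcal I,\qquad d\Theta_t=\mathcal G_t\Theta_t\,dt+\mathcal B_t\Theta_t\,dY_t,\qquad\Theta_0=\mathrm{id}. \tag{4}
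$$

Here $\mathcal I,\mathcal D,\mathcal G_t,\mathcal B_t$ are deterministic linear maps on atomic operators, with $\mathcal G$ integrable and $\mathcal B$ square integrable in time. They may depend on $\kappa$ in any way, and positivity is not required. The class includes the usual diffusive stochastic master equations, with or without unobserved channels, and the conditioned Redfield equation.

## 3. Derivation of the Dressed Hamiltonian

The atomic Hilbert space has finite dimension $d$, as it does for a fixed number of atoms on a finite lattice. We start from the dispersive interaction $\chi Ma^\dagger a$ of Ref. [4], with $M$ Hermitian. The cavity is pumped on resonance and loses photons at rate $2\kappa$. Subtracting the real amplitude $\mathcal A_t$ of the empty cavity gives

$$
H_{\rm tot}=H_t+M\big(g_tX+\chi a^\dagger a\big),\qquad X=a+a^\dagger,\qquad g_t=\chi\mathcal A_t. \tag{5}
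$$

The light shift $\chi\mathcal A_t^2M$ is counted in $H_t$. When we let $\kappa\to\infty$ at fixed $H$, this shift is understood to be compensated. *Linear coupling* means setting $\chi=0$ in (5) at fixed $g_t$, which is the linearization made in Ref. [4]. Unless stated otherwise, $H_t$ and $g_t$ are bounded and may depend on the past record.

Homodyne detection of the phase quadrature gives the joint equation [1, 3]

$$
d\Psi=\big(-iH_{\rm tot}-\kappa a^\dagger a\big)\Psi\,dt+c\,\Psi\,dY,\qquad c=i\sqrt{2\kappa}\,a,\qquad\Psi_0=\psi_0\otimes|0\rangle. \tag{6}
$$

Its instrument, with the cavity traced out, is the exact instrument $\Lambda$. Appendix A constructs the solution and shows that all its photon-number moments are finite. This justifies the Itô calculations below and makes the stochastic integrals true martingales.

Let $\alpha_t$ be a *normal* atomic operator with $\alpha_0=0$, adapted to the record and with bounded time derivative. Define

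$$
V_t=\exp\big(\alpha_ta^\dagger-\alpha_t^\dagger a\big),\qquad L_t=i\sqrt{2\kappa}\,\alpha_t. \tag{7}
$$

Normality implies that $\alpha$ commutes with $V$. Hence $V^\dagger aV=a+\alpha$ and $V^\dagger cV=c+L$ hold exactly. The displaced state $\Phi=V^\dagger\Psi$ therefore obeys

$$
d\Phi=G\Phi\,dt+(c+L)\Phi\,dY,\qquad G=-ih-\kappa a^\dagger a-L^\dagger c-\tfrac12L^\dagger L, \tag{8}
$$

with the Hermitian operator

$$
h=V^\dagger H_{\rm tot}V-iV^\dagger\dot V+\tfrac i2\big(L^\dagger c-c^\dagger L\big). \tag{9}
$$

Note that $G+G^\dagger=-(c+L)^\dagger(c+L)$.

If $h$ acted on the atoms alone, the displaced cavity would stay in its vacuum. We accordingly define the dressed Hamiltonian as the vacuum average

$$
H^{\rm eff}_t=\langle0|h_t|0\rangle. \tag{10}
$$

The action of $h$ on the cavity is measured by $[a,h]$. Differentiating the identity $V^\dagger(a-\alpha)V=a$ in time gives $[a,V^\dagger\dot V]=V^\dagger\dot\alpha V$. The last term of (9) contributes $-i\kappa\alpha$ to $[a,h]$. Thus

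$$
[a,h]=V^\dagger\big([a-\alpha,H_{\rm tot}]-i\dot\alpha-i\kappa\alpha\big)V=\chi\,(V^\dagger MV)\,a+V^\dagger RV, \tag{11}
$$

where the *residual force* is

$$
R=gM+\chi M\alpha+[H,\alpha]-i\dot\alpha-i\kappa\alpha-[\alpha,M]\big(gX+\chi a^\dagger a\big). \tag{12}
$$

Equations (8)–(12) involve no approximation.

## 4. Stochastic Schrödinger Equation with a Controlled Error

The atom-only equation that we study is

$$
d\psi=\big(-iH^{\rm eff}-\tfrac12L^\dagger L\big)\psi\,dt+L\psi\,dY. \tag{13}
$$

It is driven by the same unprocessed record as (6). The joint state is approximated by $V_t\Phi'_t$, where $\Phi'_t=\psi_t\otimes|0\rangle$. Tracing out the cavity defines an instrument $\Lambda^*$. Without feedback it has the form (4), with the final channel $\mathcal D\rho=\mathrm{Tr}_{\rm cav}V_T(\rho\otimes|0\rangle\langle0|)V_T^\dagger$.

### 4.1 Origin of the Error: Photons in the Displaced Frame

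Let $f_t$ be a deterministic function such that, for every initial state (possibly entangled with a reference),

$$
\mathbb E\|R_t\Psi_t\|^2\le f_t^2,\qquad\mathbb E\|R_tV_t\Phi'_t\|^2\le f_t^2. \tag{14}
$$

We first count the photons in $\Phi$. By (8) and (11),

$$
d(a\Phi)=\big(G-\kappa-i\chi V^\dagger MV\big)a\Phi\,dt-iV^\dagger R\Psi\,dt+(c+L)\,a\Phi\,dY.
$$

Put $\nu_t^2=\mathbb E\|a\Phi_t\|^2$. In Itô's formula, $G+G^\dagger$ cancels the quadratic variation, and the anti-Hermitian term containing $\chi$ drops out. What remains is $d\nu^2/dt\le-2\kappa\nu^2+2\nu f$. Since $\nu_0=0$,

$$
\nu_t\le\int_0^te^{-\kappa(t-s)}f_s\,ds. \tag{15}
$$

Next we compute the overlap of $\Phi$ with $\Phi'$. The vector $\Phi'$ solves (8) with $h$ replaced by $H^{\rm eff}$. With $r=h-H^{\rm eff}$, Itô's formula gives, for any stopping time $\tau\le T$,

$$
\mathbb E\langle\Phi'_\tau,\Phi_\tau\rangle=1-i\,\mathbb E\int_0^\tau\langle r\Phi'_t,\Phi_t\rangle\,dt.
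$$

By (10), $r\Phi'$ has no vacuum component. On the orthogonal complement of the vacuum, $a^\dagger a\ge1$. Using also $a\Phi'=0$ and (11), we find

$$
|\langle r\Phi',\Phi\rangle|\le\|ar\Phi'\|\,\|a\Phi\|=\|RV\Phi'\|\,\|a\Phi\|.
$$

Both $\Phi_\tau$ and $\Phi'_\tau$ have unit mean square norm. Therefore

$$
\mathbb E\|\Phi_\tau-\Phi'_\tau\|^2\le2\int_0^Tf_t\nu_t\,dt\le\frac2\kappa\int_0^Tf_t^2\,dt,
$$

where the last step uses (15) and Young's convolution inequality.

**Proposition 1.** *Assume (14), and put $\varepsilon^2=(2/\kappa)\int_0^Tf_t^2\,dt$. Then:*

1. *$\mathbb E\|\Psi_\tau-V_\tau\Phi'_\tau\|^2\le\varepsilon^2$ for every stopping time $\tau\le T$.*
2. *$\mathfrak d(\Lambda,\Lambda^*)\le\varepsilon$.*
3. *Let $\theta_t$ be the trace distance between the normalized states $\Psi_t$ and $V_t\Phi'_t$. Under the exact law of the record, $\mathbb P(\sup_{t\le T}\theta_t\ge\delta)\le\varepsilon^2/\delta^2$ for every $\delta>0$.*

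*Proof.* Statement 1 was just derived, and statement 2 follows from it and (3). For statement 3, let $\tau$ be the first time at which $\theta_t\ge\delta$, or $T$ if there is none. The distance from $\Psi_\tau$ to the line through $V_\tau\Phi'_\tau$ is $\theta_\tau\|\Psi_\tau\|$. Hence

$$
\delta^2\,\mathbb P(\theta_\tau\ge\delta)=\delta^2\,\mathbb E\big[\|\Psi_\tau\|^2\mathbf 1_{\theta_\tau\ge\delta}\big]\le\varepsilon^2.\qquad\square
$$

Statement 3 says that (13), fed with the experimental record, follows the true conditional state throughout a run.

Without feedback, $\Psi_T$ as a function of $Y$ is the joint state of the atoms, the cavity and the emitted light, written in a quadrature representation [3]. Statement 1 thus compares full field states. The error bound therefore survives a finite local oscillator or an inefficient detector, provided that the same detector is applied to the output of the reduced model.

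### 4.2 Gaussian Measurement of the Retarded Observable

Consider linear coupling. Following Ref. [15], choose $\alpha=-iS$, where the Hermitian operator $S$ solves

$$
\dot S=-\kappa S-i[H,S]+gM,\qquad S_0=0. \tag{16}
$$

Then $V=e^{-iXS}$, and $L=\sqrt{2\kappa}\,S$ is Hermitian. All terms of (12) cancel except the last:

$$
R=CX,\qquad C_t=ig_t[S_t,M]. \tag{17}
$$

The last term of (9) equals $-\kappa SX$. Hence $h$ is an operator-valued function $h(X)$, with $h(0)=H$. Since $[a,h(X)]=h'(X)$, Eqs. (11) and (17) give

$$
h(x)=H+\int_0^xu\,e^{iuS}Ce^{-iuS}\,du.
$$

In the vacuum, $X$ is a standard Gaussian variable. Taking the average in the eigenbasis of $S$, and writing $\mathrm{ad}_S=[S,\cdot\,]$, we obtain

$$
H^{\rm eff}=H+\varphi(\mathrm{ad}_S^2)\,C,\qquad\varphi(z)=\frac{(1+z)e^{-z/2}-1}{z},\qquad\mathcal D=e^{-\mathrm{ad}_{S_T}^2/2}. \tag{18}
$$

As $\varphi(0)=1/2$, the leading term $H+C/2$ is the Hamiltonian of Ref. [15].

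It remains to check (14). The quadrature $X$ commutes with $H_{\rm tot}$, so $x_t=\mathbb E\|X\Psi_t\|^2$ obeys $\dot x=-2\kappa(x-1)$. Thus $x_t=1$ at all times, however large the displacement is. Also $\|XV\Phi'\|=\|\psi\|$. Any deterministic bound on $\|C_t\|$ can therefore serve as $f_t$.

**Theorem 1.** *For linear coupling, let $\bar C_t$ be deterministic with $\|C_t\|\le\bar C_t$. The Gaussian SSE defined by (13), (16) and (18) satisfies all three statements of Proposition 1 with*

$$
\varepsilon^2=\frac2\kappa\int_0^T\bar C_t^{\,2}\,dt. \tag{19}
$$

*If $H$ is constant and $2g_t^2/\kappa\le\gamma$, one may take*

$$
\varepsilon=\gamma\sqrt{\frac T2}\;\kappa^{-3/2}\Big(\mu_2+\frac{2\mu_1^2}\kappa\Big),\qquad\mu_1=\|[H,M]\|,\quad\mu_2=\|[M,[M,H]]\|. \tag{20}
$$

*Proof.* Only (20) remains to be shown. Write $O(s)=e^{-iHs}Oe^{iHs}$ and $M'=-i[H,M]$. Then $S_t=\int_0^te^{-\kappa s}g_{t-s}M(s)\,ds$, so

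$$
\|C_t\|\le\frac{\gamma\kappa}2\int_0^\infty e^{-\kappa s}\,\|[M(s),M]\|\,ds. \tag{21}
$$

We have $[M(s),M]=\int_0^s[M'(u),M]\,du$. Since $\|M(-u)-M\|\le u\mu_1$,

$$
\|[M'(u),M]\|=\|[M',M(-u)]\|\le\mu_2+2u\mu_1^2.
$$

It follows that $\|[M(s),M]\|\le s\mu_2+s^2\mu_1^2$ and $\|C_t\|\le(\gamma/2\kappa)(\mu_2+2\mu_1^2/\kappa)$. Insert this in (19). $\square$

The bound contains none of $d$, $\|M\|$ and $\|H\|$, and it grows only as $\sqrt T$. It vanishes when $[H,M]=0$, in agreement with Refs. [8, 9].

For constant $g=\sqrt{\gamma\kappa/2}$, once the transients have decayed,

$$
L=\sqrt\gamma\Big(M-\frac i\kappa[H,M]\Big)+O(\kappa^{-2}),\qquad H^{\rm eff}=H+\frac\gamma{4\kappa}[M,[M,H]]+O(\kappa^{-2}). \tag{22}
$$

The standard equation is recovered as $\kappa\to\infty$. It is much less accurate than (13), even for $H=0$. For an eigenstate of $M$ with eigenvalue $m$, the exact and standard records are Wiener processes whose drifts differ by $2\sqrt\gamma\,me^{-\kappa t}$. Their total variation distance is

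$$
\mathrm{erf}\Big(\tfrac12|m|\sqrt{\gamma(1-e^{-2\kappa T})/\kappa}\Big),
$$

which is of order $\kappa^{-1/2}$ for $m\ne0$. Equation (13) is exact in this case.

### 4.3 Stochastic Schrödinger Equation for the Full Dispersive Coupling

For the rest of Sec. 4 we fix $H,M,\chi,\gamma,T$, take $g=\sqrt{\gamma\kappa/2}$, and let $\kappa\to\infty$. Constants in $O(\cdot)$ and $\lesssim$ depend only on the fixed data.

If the atoms stayed in an eigenstate of $M$ with eigenvalue $m$, the cavity amplitude would be

$$
z_t(m)=-igm\,\frac{1-e^{-(\kappa+i\chi m)t}}{\kappa+i\chi m}.
$$

We evaluate this function on the observable delayed by one cavity lifetime:

$$
\alpha_t=z_t(M_\kappa),\qquad M_\kappa=e^{-iH/\kappa}Me^{iH/\kappa}. \tag{23}
$$

This operator is normal. Since $\dot z=-(\kappa+i\chi m)z-igm$, Eq. (12) becomes

$$
R=(M-M_\kappa)(g+\chi\alpha)+[H,\alpha]-[\alpha,M]\big(gX+\chi a^\dagger a\big). \tag{24}
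$$

Uniformly in $t$,

$$
M-M_\kappa=\frac i\kappa[H,M]+O(\kappa^{-2}),\qquad\alpha_t=-\frac{ig}\kappa\big(1-e^{-\kappa t}\big)M+O(\kappa^{-3/2}).
$$

The first two terms of (24) therefore add up to $i(g/\kappa)e^{-\kappa t}[H,M]+O(\kappa^{-3/2})$. In the third term, $[\alpha,M]=O(\kappa^{-3/2})$ and $g=O(\kappa^{1/2})$.

The photon moments of $\Psi$ are bounded uniformly in $\kappa$ by Appendix A. Those of $V\Phi'$ are bounded because $\alpha$ is bounded. Thus (14) holds with

$$
f_t\lesssim\kappa^{-1/2}e^{-\kappa t}+\kappa^{-1},\qquad\int_0^Tf_t^2\,dt\lesssim\kappa^{-2}.
$$

**Theorem 2.** *For the unlinearized Hamiltonian (5), the SSE defined by (13) and (23) satisfies Proposition 1 with $\varepsilon=O(\kappa^{-3/2})$. If $[H,M]=0$, it is exact.*

The last statement holds because (24) then vanishes. For $\chi\ne0$ the measurement operator is normal, with an anti-Hermitian part of order $1/\kappa$.

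### 4.4 Optimality of the Exponent

Let $|\cdot|$ be the Frobenius norm, and let $\|F\|_p=(\mathbb E|F|^p)^{1/p}$. A square-integrable instrument has the Wiener–Itô expansion

$$
\Lambda(Y)=k_0+\int k_1(t)\,dY_t+\iint_{t>t'}k_2(t,t')\,dY_{t'}\,dY_t+\cdots.
$$

A Gaussian chaos variable $q$ of order $n$ satisfies $\|q\|_p\le(p-1)^{n/2}\|q\|_2$ for $p\ge2$ [17]. Taking $p=8$ and using duality, the kernels of any $F$ obey

$$
|k_0|+\|k_1\|_{L^2}+\|k_2\|_{L^2}\lesssim\|F\|_{8/7}. \tag{25}
$$

Consider a Markovian model whose mean $A=\mathbb E\Lambda'$ is invertible. Then $\mathcal I$ is invertible, and so is $\bar\Theta_t=\mathbb E\Theta_t$, which solves a linear differential equation. In the interaction picture,

$$
\Lambda'=AZ_T,\qquad dZ=b_tZ\,dY,\qquad Z_0=\mathrm{id},\qquad b_t=\mathcal I^{-1}\bar\Theta_t^{-1}\mathcal B_t\bar\Theta_t\mathcal I. \tag{26}
$$

Its kernels are $k_0=A$, $k_1(t)=Ab_t$ and $k_2(t,t')=Ab_tb_{t'}$. Consequently the *memory defect*

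$$
\Delta(t,t')=k_2(t,t')-k_1(t)\,k_0^{-1}k_1(t'),\qquad t>t', \tag{27}
$$

vanishes for every such model.

The appendices establish three facts for large $\kappa$.

- **(A)** The exact propagator $\mathsf K:\psi_0\mapsto\Psi_T$ has $\|\mathsf K\|_4\lesssim1$. The exact kernels have $k_0$, $k_0^{-1}$ and $k_1$ bounded.
- **(B)** If $[H,M]\ne0$, the exact instrument has $\|\Delta\|_{L^2}\gtrsim\kappa^{-3/2}$.
- **(C)** Let $\Lambda^*$ be Markovian, with $|A^*|$, $|A^{*-1}|$ and $\|b^*\|_{L^2}$ bounded. If a Markovian $\Lambda'$ has $\eta=\|\Lambda'-\Lambda^*\|_1$ small enough, then $|A'-A^*|+\|b'-b^*\|_{L^2}+\|\Lambda'-\Lambda^*\|_2\lesssim\eta$.

**Theorem 3.** *Suppose that $[H,M]\ne0$, and let $\chi$ be any fixed real number, including zero. There are constants $c_1,c_2,\kappa_0>0$ such that, for all $\kappa\ge\kappa_0$,*

$$
c_1\kappa^{-3/2}\le\inf_{\Lambda'\ {\rm Markovian}}\mathfrak d(\Lambda,\Lambda')\le c_2\kappa^{-3/2}.
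$$

*Proof.* The upper bound is Theorem 2. Let $\Lambda^*$ be the model of that theorem, with propagator $\mathsf K^*:\psi_0\mapsto V_T\Phi'_T$. Proposition 1 gives $\|\mathsf K-\mathsf K^*\|_2\lesssim\kappa^{-3/2}$. Moreover $\|\mathsf K^*\|_4\lesssim1$, because $d\|\psi\|^2=\langle\psi,(L+L^\dagger)\psi\rangle\,dY$ and $L$ is bounded. By (A) and Hölder's inequality,

$$
\|\Lambda-\Lambda^*\|_{4/3}\lesssim\kappa^{-3/2}. \tag{28}
$$

Together with (25) and (A), this shows that $\Lambda^*$ meets the hypotheses of (C).

Now let $\Lambda'$ be any Markovian model, and put $\zeta=\|\Lambda-\Lambda'\|_1$. Density matrices span the finite-dimensional operator space, so $\zeta\lesssim\mathfrak d(\Lambda,\Lambda')$. If $\zeta>\kappa^{-3/2}$, there is nothing to prove.

Otherwise $\|\Lambda'-\Lambda^*\|_1\lesssim\kappa^{-3/2}$. By (C) and (28), $\|\Lambda-\Lambda'\|_{4/3}\lesssim\kappa^{-3/2}$. Interpolation between $L^1$ and $L^{4/3}$ then gives

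$$
\|\Lambda-\Lambda'\|_{8/7}\lesssim\big(\zeta\,\kappa^{-3/2}\big)^{1/2}.
$$

By (25), the first three kernels of $\Lambda$ and $\Lambda'$ differ by at most this order. The defect (27) is a Lipschitz function of the kernels as long as $k_0^{-1}$ and $\|k_1\|_{L^2}$ stay bounded. This is the case for both instruments, by (A) and (C). Since $\Lambda'$ has no defect, (B) yields

$$
\kappa^{-3/2}\lesssim\big(\zeta\,\kappa^{-3/2}\big)^{1/2}.
$$

Hence $\zeta\gtrsim\kappa^{-3/2}$, with a constant that does not depend on $\Lambda'$. $\square$

The double commutator $[M,[M,H]]$, which governs the upper bound (20), is also the obstruction found in Appendix B.

## 5. An Example: Bose–Hubbard Atoms at Any Interaction Strength

Take $N$ bosons on an open chain, or on a ring with an even number of sites, and assume linear coupling. We write

$$
H=-J(Q_++Q_-)+\frac U2\sum_jn_j(n_j-1)+\sum_j\epsilon_jn_j.
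$$

Here $Q_+$ is the sum of the hops from odd to even sites, $Q_-=Q_+^\dagger$, and $J>0$. The population measurement of Ref. [4] has $M=\sum_jn_{2j}$.

This observable commutes with the interaction and the trap, and $[M,Q_\pm]=\pm Q_\pm$. Also $\|Q_+\pm Q_-\|\le2N$. Hence $\mu_1,\mu_2\le2JN$, and Theorem 1 gives

$$
\varepsilon\le\sqrt{2T}\;\frac{\gamma JN}{\kappa^{3/2}}\Big(1+\frac{4JN}\kappa\Big) \tag{29}
$$

for every $U$, every trap and every initial state. By (22), the leading corrections to the standard equation have a simple meaning. The tunnelling amplitude becomes $J(1+\gamma/4\kappa)$, and the measured observable acquires the current term $-i(J/\kappa)(Q_+-Q_-)$.

At fixed $\gamma,J,T$, the error (29) tends to zero when $\kappa$ grows faster than $N^{4/5}$. An expansion in a small displacement $\|\alpha\|\sim N\sqrt{\gamma/\kappa}$ requires $\kappa\gg\gamma N^2$. Theorem 1 thus covers a wide range in which that expansion parameter is large.

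In the Zeno regime $\gamma\gg J$, jumps occur on the time scale $\gamma/J^2$. For $T=n\gamma/J^2$, Eq. (29) becomes

$$
\varepsilon\le\sqrt{2n}\,N\,(\gamma/\kappa)^{3/2}\,(1+4JN/\kappa).
$$

This remains small as $J\to0$, so the equation stays valid however rare the jumps become.

As an illustration, insert $N=6$, $\gamma=10J$, $\kappa=10^4J$ and $T=2000/J$ into (29). One finds $\varepsilon<3.9\times10^{-3}$. The computed state then stays within trace distance $0.05$ of the true one throughout the run, with probability above $99\%$.

The size dependence improves for spins, fermions or hard-core bosons on $N$ sites, when $H$ and $M$ are sums of bounded finite-range terms. The Lieb–Robinson bound [18] states that local terms near sites $x$ and $y$ satisfy $\|[O_x(u),O_y]\|\le c_0e^{v|u|-|x-y|/\xi}$, with constants independent of $N$. Summing over sites gives $\|[M'(u),M]\|\le c_3Ne^{v|u|}$. For $\kappa>v$, Eqs. (19) and (21) then yield

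$$
\varepsilon\le\frac{c_3\gamma N}{\kappa-v}\sqrt{\frac T{2\kappa}}.
$$

In this case it suffices that $\kappa$ grow faster than $N^{2/3}$.

## 6. Conclusion

At finite linewidth, homodyne detection through a linearly coupled cavity remains close to a Gaussian continuous measurement, provided that the observable is retarded and the Hamiltonian is dressed. One commutator bounds the error for the record and for the entire conditional trajectory. The resulting rate $\kappa^{-3/2}$ extends to the full dispersive coupling, and it is the best that any Markovian model on the atomic space can achieve.

We have treated a single resonant mode and neglected spontaneous emission. The constants in Theorems 2 and 3 depend on the system, and we do not claim that the powers of $N$ in Sec. 5 are optimal. The lower bound concerns models driven by the unprocessed record. Passing it requires additional memory, such as auxiliary states [12] or filtered copies of the photocurrent.

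## Appendix A. Expansion of the Exact Solution in Eigenvalue Paths

Let $P_m$ be the spectral projectors of $M$. Expanding (6) in powers of $H$ gives

$$
\Psi_t=\sum_{n\ge0}(-i)^n\int_{0<t_1<\dots<t_n<t}d^nt\sum_{m_0,\dots,m_n}P_{m_n}H_{t_n}P_{m_{n-1}}\cdots H_{t_1}P_{m_0}\psi_0\otimes\mathcal E_t|z_t\rangle. \tag{A1}
$$

Each term defines a path $m(s)$, equal to $m_j$ between $t_j$ and $t_{j+1}$. Along this path the cavity remains in a normalized coherent state $|z_t\rangle$. Direct substitution shows that

$$
\dot z=-(\kappa+i\chi m)z-igm,\qquad d\mathcal E=\mathcal E\big[\ell\,dY-\big(\tfrac12|\ell|^2+igm\,\mathrm{Re}\,z\big)dt\big], \tag{A2}
$$

with $\ell=i\sqrt{2\kappa}\,z$, $z_0=0$ and $\mathcal E_0=1$.

If $2g^2/\kappa\le\gamma$, then $|\ell|\le\sqrt\gamma\|M\|$ and $|z|\le\sqrt{\gamma/2\kappa}\,\|M\|$. The process $|\mathcal E|^2$ is the stochastic exponential of $2\int\mathrm{Re}\,\ell\,dY$. It has mean one, and its moments are bounded independently of $\kappa$.

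The $n$th term of (A1) therefore has $L^p$ norm at most a constant times $(dT\sup_t\|H_t\|)^n/n!$. This remains true after multiplication by any power of $a^\dagger a$, uniformly for large $\kappa$. The series thus solves (6), with all moments finite and $\|\mathsf K\|_4\lesssim1$. The solution is unique among those with finite moments, since (6) conserves the mean square norm.

Now adopt the setting of Sec. 4.3. The instrument is an integral over pairs of paths, one for the ket and one, primed, for the bra. Put $u=\ell+\overline{\ell'}$. Then

$$
\mathcal E_T\overline{\mathcal E'_T}\,\langle z'_T|z_T\rangle=w\exp\Big(\int u\,dY-\tfrac12\int u^2dt\Big),
$$

where

$$
w=\langle z'_T|z_T\rangle\exp\int_0^T\Big(\ell\overline{\ell'}-\tfrac12|\ell|^2-\tfrac12|\ell'|^2-ig\,\mathrm{Re}(mz-m'z')\Big)dt,\qquad|w|\le1.
$$

Let $d\mathcal W$ denote the measure on path pairs that includes $w$ and the operator strings of (A1). Expanding the stochastic exponential gives

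$$
k_0=\int d\mathcal W,\qquad k_1(t)=\int u(t)\,d\mathcal W,\qquad k_2(t,t')=\int u(t)u(t')\,d\mathcal W. \tag{A3}
$$

The variation of $\mathcal W$ is dominated by a finite measure that does not depend on $\kappa$. Up to normalization, the insertion times $t_j$ of each path form a Poisson process of bounded rate under this measure. We denote integration against it by $\langle\!\langle\cdot\rangle\!\rangle$.

As $\kappa\to\infty$, we have $\ell(t)\to\sqrt\gamma\,m(t)$ away from the insertion times and from $t=0$. Also $z\to0$ and $g\,\mathrm{Re}\,z=\tfrac12\sqrt\gamma\,\mathrm{Im}\,\ell\to0$. Hence $w\to\exp[-\tfrac\gamma2\int(m-m')^2dt]$. By dominated convergence, (A3) tends to the corresponding expansion for the standard equation:

$$
k_0\to e^{T\mathcal L},\qquad k_1(t)\to e^{(T-t)\mathcal L}\mathcal Be^{t\mathcal L}\quad(t>0). \tag{A4}
$$

Here $\mathcal L=-i\,\mathrm{ad}_H-\tfrac\gamma2\mathrm{ad}_M^2$ and $\mathcal B\rho=\sqrt\gamma(M\rho+\rho M)$. Since $e^{T\mathcal L}$ is invertible and $u$ is bounded, fact (A) follows.

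## Appendix B. Size of the Memory Defect

The exact kernel $k_2$ is symmetric and differentiable across the diagonal. We show that the Markovian product in (27) cannot match its slope there.

**Regularity.** By (A2), $|\dot\ell|\lesssim\kappa$. Between insertions, $\ddot\ell=-(\kappa+i\chi m)\dot\ell$. At each insertion, $\dot\ell$ jumps by $O(\kappa)$. Therefore

$$
|\dot\ell(t)|\lesssim\kappa e^{-\kappa t}+\sum_{t_j<t}\kappa e^{-\kappa(t-t_j)}.
$$

The insertion times have bounded density. For $t,t+s\in[T/2,T]$, it follows that

$$
\langle\!\langle|\dot u(t)|\rangle\!\rangle\lesssim1,\qquad\langle\!\langle|\dot u(t+s)-\dot u(t)|\rangle\!\rangle\lesssim\kappa|s|,\qquad|\dot u|\lesssim\kappa.
$$

By (A3), the first derivatives of $k_1$ and $k_2$ are thus bounded for times in $[T/2,T]$, and they are Lipschitz with constant $O(\kappa)$. The same holds for $\Delta$, extended by formula (27) to the whole square.

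**Slope at the diagonal.** Put $D(t,v)=\Delta(t+v,t-v)$. The symmetry of $k_2$ gives

$$
\partial_vD(t,0)=-\Omega_\kappa(t),\qquad\Omega_\kappa=\dot k_1k_0^{-1}k_1-k_1k_0^{-1}\dot k_1.
$$

Since $\dot k_1$ is bounded, the convergence of $k_1$ in (A4) is uniform on $[T/2,T]$, and $\dot k_1$ converges weakly. Hence $\Omega_\kappa$ converges weakly to

$$
\Omega_\infty(t)=e^{(T-t)\mathcal L}\,[[\mathcal B,\mathcal L],\mathcal B]\,e^{t\mathcal L}.
$$

The map $\mathcal B$ commutes with $\mathrm{ad}_M$. Expanding the remaining commutators gives

$$
[[\mathcal B,\mathcal L],\mathcal B]=i\gamma\,\mathrm{ad}_{[M,[M,H]]}.
$$

This vanishes only if the traceless operator $[M,[M,H]]$ is zero. In an eigenbasis of $M$ its entries are $(m_j-m_k)^2H_{jk}$, so it is zero only if $[H,M]=0$.

For $[H,M]\ne0$ we can therefore fix a closed interval $I\subset(T/2,T)$ with $\int_I\Omega_\infty\,dt\ne0$. Then $\int_I|\Omega_\kappa|\,dt\ge\omega>0$ for all large $\kappa$.

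**Integration over a strip.** Let $s=\sigma/\kappa$, with $\sigma>0$ a constant to be chosen. For $0\le v\le s$, the Lipschitz bound on $\partial_vD$ gives

$$
|D(t,v+s)-D(t,v)|\ge s\big(|\Omega_\kappa(t)|-c_4\sigma\big).
$$

Choose $\sigma$ so that $c_4\sigma|I|\le\omega/2$. Integrating over $t\in I$ and $v\in[0,s]$, we obtain

$$
\int_I\int_0^{2s}|D|\,dv\,dt\ge\tfrac12\omega s^2.
$$

The strip has area $2s|I|$. The Cauchy–Schwarz inequality now gives $\|\Delta\|_{L^2}\gtrsim s^{3/2}$, which is fact (B).

## Appendix C. Stability of Markovian Models

Let $|A^*|$, $|A^{*-1}|$ and $\|b^*\|_{L^2}$ be at most $B$. Constants in this appendix depend only on $B$ and $d$. No bound on the coefficients of $\Lambda'$ is assumed.

Taking expectations gives $|A'-A^*|\le\eta$. For small $\eta$, the mean $A'$ therefore has a bounded inverse, and the representation (26) applies.

We recover $b'$ from the characteristic operator of the instrument [3]. For real $y\in L^2[0,T]$, Itô's formula gives

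$$
\mathbb E\big[Z_Te^{i\int y\,dY}\big]=e^{-\|y\|^2/2}\,\Gamma_b[y],\qquad\Gamma_b[y]=\mathcal T\exp\Big(i\int_0^Ty_tb_t\,dt\Big),
$$

where $\mathcal T$ denotes time ordering. The test function has modulus one, and $\Gamma_{b^*}[y]$ is bounded for $\|y\|\le1$. Hence

$$
\big|\Gamma_{b'}[y]-\Gamma_{b^*}[y]\big|\lesssim\eta\qquad\text{for }\|y\|\le1. \tag{C1}
$$

Put $\beta=\|b'-b^*\|_{L^2}$ and $q=1/(\sqrt2\,d^2)$. One of the $2d^4$ real components of $b'-b^*$ has $L^2$ norm at least $q\beta$. Thus some real unit vector $y_0$ satisfies $|\int y_0(b'-b^*)\,dt|\ge q\beta$.

Take $y=\lambda y_0$ with $\lambda>0$. The $n$th terms of the two time-ordered series differ by at most $\lambda\beta\,[\lambda(B+\beta)]^{n-1}/(n-1)!$. Separating the term $n=1$, we find

$$
\big|\Gamma_{b'}[y]-\Gamma_{b^*}[y]\big|\ge\lambda\beta\Big(q-\big(e^{\lambda(B+\beta)}-1\big)\Big).
$$

Choose $\lambda=\ln(1+q/2)/(1+B+\beta)$, which is less than one. The right side is then at least $\lambda\beta q/2$. By (C1), $\beta/(1+B+\beta)\lesssim\eta$. For small $\eta$ this implies $\beta\lesssim\eta$, and in particular $\|b'\|_{L^2}$ is bounded.

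Finally, the Itô isometry gives

$$
\mathbb E|Z'_t-Z^*_t|^2\le2\int_0^t|b'_s|^2\,\mathbb E|Z'_s-Z^*_s|^2\,ds+2\int_0^t|b'_s-b^*_s|^2\,\mathbb E|Z^*_s|^2\,ds.
$$

Since $\mathbb E|Z^*_s|^2\le d^2e^{B^2}$, Gronwall's inequality yields $\|Z'_T-Z^*_T\|_2\lesssim\beta$. Therefore $\|\Lambda'-\Lambda^*\|_2\lesssim\eta$, which completes the proof of fact (C).
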